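\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{bm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\ud}{{\: \rm d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

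\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On universality for Jacobi matrices with discrete spectra]
{On universality of Christoffel--Darboux kernels for Jacobi matrices with discrete spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Jacobi matrices with discrete spectra and describe their
Christoffel--Darboux kernels near high eigenvalues, uniformly in the degree.
If the eigenvalues are locally equidistant and the logarithms of the masses of the
orthogonality measure are locally affine, then every limit of the kernels is a
discrete sine kernel or a discrete Bessel kernel. No analyticity and no global
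information on the masses is needed, and the measure may vary with the degree.
The condition on the masses is necessary for a non-trivial sine limit.
For measures on the integers we also identify the density of the limit. In particular,
bulk universality for discrete orthogonal polynomials, known for analytic potentials,
holds for potentials with a Dini continuous derivative, with no assumption on the
equilibrium measure. As an illustration we treat a class of measures with asymptotically
geometric masses.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

A sequence $(a_n : n \in \NN_0)$ of positive numbers and a sequence $(b_n : n \in \NN_0)$
of real numbers determine the Jacobi matrix
\[
    \calJ =
    \begin{pmatrix}
    b_0 & a_0 &     &  \\
    a_0 & b_1 & a_1 &  \\
        & a_1 & b_2 & \ddots \\
        &     & \ddots & \ddots
    \end{pmatrix}
\]
and the polynomials $(P_n : n \in \NN_0)$, which solve
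\[
    z P_n(z) = a_{n-1} P_{n-1}(z) + b_n P_n(z) + a_n P_{n+1}(z),
    \qquad P_{-1} \equiv 0, \quad P_0 \equiv 1.
\]
Let $J$ be a self-adjoint realization of $\calJ$ in $\ell^2(\NN_0)$; it is unique when the
moment problem is determinate. Suppose that $J$ is positive and $J^{-1}$ is compact. Then the
spectrum consists of eigenvalues $0 < \zeta_1 < \zeta_2 < \ldots$, and the polynomials $P_n$
form an orthonormal basis of $L^2(\mu)$, where
\[
    \mu = \sum_{j=1}^\infty m_j \delta_{\zeta_j}
\]
is the spectral measure of the first standard basis vector. We study the normalized
\emph{Christoffel--Darboux kernel}
\begin{equation} \label{eq:Pi}
    \Pi_n(j,k) = \sqrt{m_j m_k} \sum_{l=0}^{n-1} P_l(\zeta_j) P_l(\zeta_k), \quad j,k \geq 1.
\end{equation}
This is the orthogonal projection onto the first $n$ coordinates, written in the eigenbasis of $J$.

\v{S}\v{t}ov\'{\i}\v{c}ek and \'{S}widerski \cite[Section 4]{SS} described the zeros of $P_n$ and
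the kernel in a fixed part of the spectrum as $n \to \infty$. There $\Pi_n(j,j)$ tends to $1$, so
$\Pi_n$ tends to the identity. On the other hand, $\Pi_n$ has trace $n$, so $\Pi_n(j,j)$ tends to
$0$ when $n$ is fixed and $j \to \infty$. The passage from $1$ to $0$ takes place when $j$ and $n$
grow together, and our aim is to describe it.

Two families of kernels on $\ZZ$ occur. For $0 \leq \rho \leq 1$ the \emph{discrete sine kernel} is
\[
    \sfS_\rho(p,q) = \frac{\sin \pi \rho (p-q)}{\pi (p-q)}, \qquad \sfS_\rho(p,p) = \rho.
\]
For $\theta \geq 0$ and $\tau \in \RR$ the \emph{discrete Bessel kernel} is(\footnote{By $\rmJ_k$ we
denote the Bessel function. For integer $\tau$ we get a translate of the kernel of the Poissonized
Plancherel measure \cite{BOO, Johansson2001}, and between consecutive integers $\sfB_{\theta,\tau}$
depends affinely on $\tau$. For $\theta = 0$ the kernel is diagonal.})
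\[
    \sfB_{\theta,\tau}(p,q) = \sum_{l \in \ZZ} \kappa(\tau - l)\, \rmJ_{p-l}(2\theta)\, \rmJ_{q-l}(2\theta),
    \qquad \kappa(s) = \min\{1, \max\{0,s\}\}.
\]
Let $\frakK$ consist of all $\sfS_\rho$, all $\sfB_{\theta,\tau}$, and the reflected kernels
$\sfB_{\theta,\tau}(-p,-q)$. Our main result states that if, near $\zeta_j$, the eigenvalues are
asymptotically equidistant and $\log m_k$ is asymptotically an affine function of $\zeta_k$, then
the matrix $(\Pi_n(j+p,j+q) : p,q \in \ZZ)$ approaches $\frakK$ as $j \to \infty$, uniformly in $n$.

For measures with a density, local universality is known under very weak assumptions. Lubinsky
\cite{Lubinsky2009} and Levin and Lubinsky \cite{LL} proved it for continuous weights, and
Eichinger, Luki\'c and Simanek \cite{ELS} showed that the sine kernel appears at every point where
the imaginary part of Weyl's function has a positive and finite non-tangential limit. A discrete
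spectrum has no such points. Moreover, the masses $m_j$ typically change by a non-trivial factor
from one eigenvalue to the next, so $\mu$ has no useful local limit. In the discrete case
universality is known for classical weights, see Johansson \cite{Johansson2001} and Borodin and
Olshanski \cite{BO}, and for certain models of random tilings, see e.g. Gorin \cite{Gorin}. For
general weights $e^{-NV}$ it was proved by Baik, Kriecherbauer, McLaughlin and Miller \cite{BKMM},
see also Bleher and Liechty \cite{BL}. These two works use the Riemann--Hilbert method. They require
$V$ to be real analytic and the constrained equilibrium measure to be regular. They also give error
terms and the Airy limit at the edges, which we do not consider. To our knowledge, no discrete
counterpart of the local theorem of \cite{ELS} has been available.

In Section~\ref{sec:2} we express the kernel through the associated determinantal point process
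and collect some exact identities.

Section~\ref{sec:3} contains the main result, Theorem~\ref{thm:main}, which is stated for arbitrary
sequences of discrete measures. Its form for a single Jacobi matrix is Theorem~\ref{thm:J}. The proof
shows that every limit kernel commutes with the operator
$u(k) \mapsto u(k+1) + u(k-1) - \beta k\, u(k)$ for some real $\beta$. For classical weights such an
operator exists before the limit is taken, and this is the basis of the method of \cite{BO}. In our
setting it exists only in the limit. To find it we use the quotient $\frakF(z+1)/\frakF(z)$, where
$\frakF$ is the regularized characteristic function of the random configuration. This quotient goes
back to Kerov's transition measure \cite{Kerov}, and it enters the discrete loop equations of
Borodin, Gorin and Guionnet \cite{BGG}, where it is combined with analyticity of the weight. We
replace analyticity by the Herglotz property; for random Herglotz functions of point processes compare
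Aizenman and Warzel \cite{AW}. In Section~\ref{sec:nec} we show that our condition on the masses
cannot be weakened.

In Section~\ref{sec:4} we determine the parameter $\rho$ for measures on the integers. We prove that,
under a Dini condition, weak convergence of the kernels on the diagonal implies their locally uniform
convergence to the sine kernel. The deduction of local statistics from a loop equation is in the
spirit of the work of Pastur and Shcherbina \cite{PS} on continuous weights.

Finally, in Section~\ref{sec:5}, we compute $\rho$ explicitly for a class of Jacobi matrices with
Hilbert--Schmidt inverses, and we give a Jacobi matrix for which the Bessel kernel does appear.

\section{Discrete orthogonal polynomial ensembles} \label{sec:2}

\subsection{Preliminaries}

By an \emph{ensemble} we mean the following data: an interval $\calI \subset \ZZ$, strictly increasing
real nodes $(t_j : j \in \calI)$, positive weights $(w_j : j \in \calI)$ such that
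$\sum_j w_j \delta_{t_j}$ has finite moments, and an integer $1 \leq n \leq \sharp \calI$. Its
\emph{kernel} $\Pi$ is the orthogonal projection of $\ell^2(\calI)$ onto the space of sequences
$(\sqrt{w_j}\, Q(t_j))$, where $Q$ is a polynomial of degree less than $n$. It is given by the analogue
of \eqref{eq:Pi}, and it does not change under an increasing affine change of the nodes. By the
Christoffel--Darboux formula,
\begin{equation} \label{eq:rank}
    \text{the antisymmetric matrix $\big( (t_p - t_q) \Pi(p,q) \big)$ has rank at most $2$.}
\end{equation}

Let $\psi$ be the exterior product of a real orthonormal basis of the range of $\Pi$. Its coordinates
are labelled by the $n$-element sets $X \subset \calI$. With a suitable choice of sign they are
\[
    \psi(X) = C \prod_{j \in X} \sqrt{w_j} \prod_{\substack{j,k \in X \\ j<k}} (t_k - t_j) > 0 .
\]
We regard $X$ as a random set with $\PP(X) = \psi(X)^2$. It is well known (see e.g. \cite{Konig}) that
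$X$ is determinantal, that is $\PP(Y \subset X) = \det (\Pi(p,q) : p,q \in Y)$. For bounded $f$ we
have(\footnote{We put $\Var Z = \EE |Z - \EE Z|^2$, and we identify $f$ with the operator of
multiplication by $f$.})
\begin{gather}
    \label{eq:prod}
    \EE \prod_{j \in X} f(j) = \det \big( \Pi f \Pi |_{\operatorname{Ran} \Pi} \big), \\
    \label{eq:var}
    \Var \sum_{j \in X} f(j) = \frac{1}{2} \sum_{p,q} |f(p) - f(q)|^2\, \Pi(p,q)^2
    = \| (I - \Pi) f \Pi \|_{\mathrm{HS}}^2 .
\end{gather}
The next bound is of the kind used by Breuer and Duits in \cite{BD}.

\begin{lemma} \label{lem:var}
For $z \in \CC \setminus \RR$,
\[
    \Var \sum_{j \in X} \frac{1}{z - t_j} \leq \frac{1}{|\Im z|^2}, \qquad
    \Var \sum_{j \in X} \log \frac{z + 1 - t_j}{z - t_j} \leq \frac{1}{|\Im z|^2}.
\]
\end{lemma}
\begin{proof}
Let $f(j) = (z - t_j)^{-1}$. If $Q(z) = 0$, then $Q(t)/(z-t)$ is a polynomial of lower degree. Hence
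$(I - \Pi) f \Pi$ has rank at most one, and its Hilbert--Schmidt norm equals its operator norm, which
is at most $|\Im z|^{-1}$. The second bound follows from the first one, because the logarithm equals
$\int_0^1 (z + s - t_j)^{-1} \ud s$.
\end{proof}

\subsection{Moving one particle}

Let $p \neq q$. If $p \in X$ and $q \notin X$, we put $X' = (X \setminus \{p\}) \cup \{q\}$ and
\begin{equation} \label{eq:A}
    A(X;p,q) = \sqrt{\frac{w_q}{w_p}} \prod_{j \in X \setminus \{p\}} \frac{t_q - t_j}{t_p - t_j}
    = (-1)^s \frac{\psi(X')}{\psi(X)},
\end{equation}
where $s$ is the number of points of $X$ strictly between $p$ and $q$. Otherwise we put $A(X;p,q) = 0$,
and any product containing this factor is understood to vanish. Let
\[
    h_k(X) = A(X;k,k+1) + A(X;k+1,k) \geq 0,
\]
and let $T_k$ be the matrix with ones at the positions $(k,k+1)$, $(k+1,k)$ and zeros elsewhere.
If $\sigma$ is an injective map from a family $\calE$ of configurations to configurations, then
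\begin{equation} \label{eq:L2}
    \EE \bigg[ \frac{\psi(\sigma X)^2}{\psi(X)^2} ; X \in \calE \bigg] = \PP(\sigma \calE).
\end{equation}
In particular, $A(X;p,q)$ and $h_k(X)$ have second moments at most $1$.

\begin{lemma} \label{lem:exact}
For $p \neq q$ and $k, k+1 \in \calI$,
\begin{align}
    \label{eq:one}
    \Pi(p,q) &= \EE\, A(X;p,q), \\
    \label{eq:two}
    (\Pi T_k - T_k \Pi)(p,q) &= \EE \big[ A(X;p,q) \big( h_k(X') - h_k(X) \big) \big].
\end{align}
\end{lemma}
\begin{proof}
For a bounded operator $T$ let $\hat{T}$ be its action, as a derivation, on the $n$th exterior power.
Then $\langle \psi, \hat{T} \psi \rangle = \Tr (\Pi T)$, and $T \mapsto \hat{T}$ preserves commutators.
Let $E$ send the $p$th basis vector to the $q$th one and the remaining ones to zero. Then $\hat{E}$
sends the basis vector labelled by $X$ to $(-1)^s$ times the one labelled by $X'$ if $p \in X$,
$q \notin X$, and to zero otherwise. Together with $\Tr(\Pi E) = \Pi(p,q)$ this gives \eqref{eq:one}.
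Similarly, $(\hat{T}_k \psi)(X) = h_k(X) \psi(X)$. Since $\hat{T}_k$ is symmetric,
\[
    \langle \psi, (\hat{T}_k \hat{E} - \hat{E} \hat{T}_k) \psi \rangle
    = \sum_{X : p \in X,\, q \notin X} (-1)^s \psi(X) \psi(X') \big( h_k(X') - h_k(X) \big).
\]
The left-hand side equals $\Tr(\Pi (T_k E - E T_k)) = (\Pi T_k - T_k \Pi)(p,q)$.
\end{proof}

\section{Local limits of the Christoffel--Darboux kernels} \label{sec:3}

\subsection{The classification theorem}

Consider a sequence of ensembles with kernels $\Pi_N$, such that every integer belongs to $\calI$ for
large $N$. The dependence of $\calI$, $t_j$, $w_j$ and $n$ on $N$ is suppressed. Put
\[
    v_j = \frac{\log w_{j+1} - \log w_j}{2 (t_{j+1} - t_j)}.
\]
We shall use the following conditions.
\begin{enumerate}[label=(F\arabic*)]
    \item \label{F1} $\lim_{N \to \infty} t_j = j$ for every $j \in \ZZ$.
    \item \label{F2} $\lim_{L \to \infty} \limsup_{N \to \infty} \sum_{|j| > L} t_j^{-2} = 0$.
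    \item \label{F3} $\lim_{N \to \infty} (v_{j+1} - v_j) = 0$ for every $j \in \ZZ$.
\end{enumerate}
If the nodes are integers and $t_j = j$ on growing windows, then \ref{F1} and \ref{F2} hold
automatically, and \ref{F3} says that $w_{j+1} w_{j-1} / w_j^2 \to 1$. The degree $n$ is arbitrary, the
slopes $v_j$ may be unbounded, and nothing is assumed about the weights far from the origin.

\begin{theorem} \label{thm:main}
Assume \ref{F1}, \ref{F2} and \ref{F3}. Then every entrywise limit point of $(\Pi_N)$ belongs to $\frakK$.
\end{theorem}

Limit points exist because $|\Pi_N(p,q)| \leq 1$. Until the end of Section~\ref{sec:proof} we assume
that $\Pi_N \to \Pi$ entrywise. Then $\Pi$ is a real symmetric operator on $\ell^2(\ZZ)$ with
$0 \leq \Pi \leq I$. It need not be a projection.

\begin{lemma} \label{lem:basic}
The limit $\Pi$ has the following properties.
\begin{enumerate}[\rm (i)]
    \item $\Pi(k,k+1) \geq 0$ for every $k$.
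    \item The matrix $((p-q) \Pi(p,q))$ has rank at most $2$.
    \item For every $s \in \ZZ$ the sums $\sum_{y \leq p \leq 2y} \Pi(p,s-p)^2$ are bounded as $y \to \infty$.
    \item $\Tr (\Pi - \Pi^2) \leq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:one} and \eqref{eq:rank}. By \eqref{eq:var} and
Lemma~\ref{lem:var} with $z = iy$,
\begin{equation} \label{eq:H12}
    \sum_{p,q} \frac{y^2 (t_p - t_q)^2}{(t_p^2 + y^2)(t_q^2 + y^2)}\, \Pi_N(p,q)^2 \leq 2 .
\end{equation}
Keep only the terms with $y \leq p \leq 2y$, $q = s - p$, and let $N \to \infty$. For large $y$ the
fraction is then at least $1/2$, which gives (iii). Next, keep only the terms with $|p| \leq L$ and
$|q| > M$, and use $\sum_q \Pi_N(p,q)^2 = \Pi_N(p,p)$. Letting $N \to \infty$ and then $M \to \infty$,
we get
\[
    \sum_{|p| \leq L} \frac{y^2}{p^2 + y^2}\, (\Pi - \Pi^2)(p,p) \leq 2 .
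\]
Now let $y \to \infty$ and $L \to \infty$.
\end{proof}

\subsection{The regularized characteristic function of a configuration} \label{sec:F}

Let $u_j = 1/j$ for $j \neq 0$ and $u_0 = 0$. To a pair $\omega = (X, \Lambda)$ in
$\Omega = \{0,1\}^\ZZ \times \RR$, where $X$ is viewed as a subset of $\ZZ$, we assign the entire function
\[
    \frakF_\omega(z) = e^{\Lambda z} \prod_{j \in X} E_j(z), \qquad
    E_0(z) = z, \quad E_j(z) = \Big( 1 - \frac{z}{j} \Big) e^{z/j} \quad (j \neq 0).
\]
Up to the exponential factor, this is the product of \cite[Section 4.4]{SS} for the Hilbert--Schmidt
class. For $p \in X$, $q \notin X$ put $\omega' = (X', \Lambda + u_p - u_q)$, so that
$\frakF_{\omega'}(z)$ is a constant multiple of $\frakF_\omega(z) (z-q)/(z-p)$, and put
\begin{equation} \label{eq:calA}
    \calA(\omega;p,q) = \frac{\frakF_\omega(q)}{(q-p) \frakF_\omega'(p)}
    = e^{(q-p)(\Lambda + u_p)} \prod_{j \in X \setminus \{p\}} \frac{q-j}{p-j}\, e^{(q-p) u_j}.
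\end{equation}
For all other $\omega$ let $\calA(\omega;p,q) = 0$. Further, let
\[
    h_k(\omega) = \calA(\omega;k,k+1) + \calA(\omega;k+1,k), \qquad
    G_\omega(z) = \frac{\frakF_\omega(z+1)}{\frakF_\omega(z)}
    = e^{\Lambda} \prod_{j \in X} \frac{z+1-j}{z-j}\, e^{u_j}.
\]
The factors in these products are $1 + O(j^{-2})$. Hence $\calA$, $h_k$, and $G_\omega(z)$ for
non-real $z$, are continuous functions of $\omega$.

For $\Im z > 0$ the argument of $(z+1-j)/(z-j)$ is minus the angle under which $[j-1,j]$ is seen from
$z$. These intervals do not overlap, so the angles add up to at most $\pi$. Therefore both $-G_\omega$
and $1/G_\omega$ have non-negative imaginary parts in the upper half-plane. In particular, the limits
\[
    \beta_+(\omega) = \lim_{y \to \infty} \frac{-G_\omega(iy)}{iy}, \qquad
    \beta_-(\omega) = \lim_{y \to \infty} \frac{1}{iy\, G_\omega(iy)}
\]
exist and belong to $[0, \infty)$. We put $\beta(\omega) = \beta_-(\omega) - \beta_+(\omega)$.

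\begin{lemma} \label{lem:path}
Let $p \in X$ and $q \notin X$. Then for $k \notin \{p-1,p,q-1,q\}$ we have
$|h_k(\omega') - h_k(\omega)| \leq C h_k(\omega)/(1+k^2)$, where $C$ depends only on $p$ and $q$. Moreover,
\begin{equation} \label{eq:path}
    \sum_{k \in \ZZ} \big( h_k(\omega') - h_k(\omega) \big) = (q-p)\, \beta(\omega),
\end{equation}
and the series converges absolutely.
\end{lemma}
\begin{proof}
The functions $G_\omega$ and $1/G_\omega$ are meromorphic and real on the real line. Their poles are
simple and lie in $\ZZ$, and by \eqref{eq:calA},
\begin{equation} \label{eq:res}
    \Res_{z=k} G_\omega(z) = \calA(\omega;k,k+1), \qquad
    \Res_{z=k} \frac{1}{G_\omega(z)} = -\calA(\omega;k+1,k).
\end{equation}
Hence the Herglotz representation of $\Phi_\omega = 1/G_\omega - G_\omega$ has the form
\begin{equation} \label{eq:Herglotz}
    \Phi_\omega(z) = \alpha_0 + \alpha_1 z
    + \sum_{k \in \ZZ} h_k(\omega) \Big( \frac{1}{k-z} - \frac{k}{1+k^2} \Big),
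    \qquad \sum_{k \in \ZZ} \frac{h_k(\omega)}{1+k^2} < \infty .
\end{equation}
We have $G_{\omega'} = \chi G_\omega$, where
\[
    \chi(z) = \frac{(z+1-q)(z-p)}{(z-q)(z+1-p)} = 1 + \frac{q-p}{(z-q)(z+1-p)} .
\]
Together with \eqref{eq:res} this gives the first claim, and so the absolute convergence. It also gives
\[
    \lim_{y \to \infty} iy \big( \Phi_{\omega'}(iy) - \Phi_\omega(iy) \big)
    = -(q-p) \beta_-(\omega) + (q-p) \beta_+(\omega).
\]
On the other hand, by \eqref{eq:Herglotz}, $\Phi_{\omega'}(z) - \Phi_\omega(z)$ is the sum of an affine
function and of $\sum_k (h_k(\omega') - h_k(\omega))/(k-z)$. The affine function vanishes, because the
difference tends to zero along the imaginary axis. By dominated convergence the above limit is therefore
equal to minus the left-hand side of \eqref{eq:path}.
\end{proof}

\subsection{A difference equation for the limit kernel} \label{sec:eq}

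We return to the sequence of ensembles. For large $N$ let $u_j^N = 1/t_j$ if $j \neq 0$, and $u_0^N = 0$.
Given real numbers $c_N$, put
\[
    \Lambda_N(X) = c_N - \sum_{j \in X} u_j^N .
\]
By \ref{F1} and \ref{F2}, the last sum differs from $\Re \sum_{j \in X} (t_j - i)^{-1}$ by a quantity
which is bounded uniformly in $X$ and $N$. So, by Lemma~\ref{lem:var},
\begin{equation} \label{eq:tight}
    \text{the sequence $(\Lambda_N - \EE \Lambda_N)$ is tight.}
\end{equation}
For $p \in X$, $q \notin X$ we can rewrite \eqref{eq:A} as
\begin{equation} \label{eq:AN}
    A(X;p,q) = \sqrt{\frac{w_q}{w_p}}\, e^{-c_N (t_q - t_p)} \cdot
    e^{(t_q - t_p)(\Lambda_N + u_p^N)} \cdot
    \prod_{j \in X \setminus \{p\}} \frac{t_q - t_j}{t_p - t_j}\, e^{(t_q - t_p) u_j^N} .
\end{equation}
The factors of the last product are $1 + O(t_j^{-2})$. By \ref{F1} and \ref{F2} this product differs
from the one in \eqref{eq:calA} by $o(1)$, uniformly in $X$. In particular, for large $N$ its modulus is
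bounded and bounded away from zero. So far \ref{F3} has not been used. We now take $c_N = v_0$. Then
\ref{F3} shows that the first of the three factors in \eqref{eq:AN} tends to $1$.

Let $\Delta = \sum_k T_k$, and let $\sfx$ be the operator of multiplication by $k$ in $\ell^2(\ZZ)$.

\begin{proposition} \label{prop:comm}
If $(\EE \Lambda_N)$ is unbounded, then $\Pi \in \frakK$. If it is bounded, then there is
$\beta \in \RR$ such that, entry by entry,
\begin{equation} \label{eq:comm}
    \Pi (\Delta - \beta \sfx) = (\Delta - \beta \sfx) \Pi .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $\EE \Lambda_N \to +\infty$ along a subsequence; the case of $-\infty$ is symmetric. By
\eqref{eq:tight}, $\Lambda_N \to +\infty$ in probability. Since $\EE A(X;k,k+1)^2 \leq 1$, formula
\eqref{eq:AN} forces $\PP(k \in X, k+1 \notin X) \to 0$ for every $k$. Hence, for $p < q$,
\[
    0 = \lim_{N \to \infty} \PP(p \in X, q \notin X) = \Pi(p,p) \big( 1 - \Pi(q,q) \big) + \Pi(p,q)^2 .
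\]
So $\Pi$ is diagonal, and $\Pi(p,p) = 0$ or $\Pi(q,q) = 1$ whenever $p < q$. This means that $\Pi$ is
$\sfS_0$, $\sfS_1$, or the reflection of some $\sfB_{0,\tau}$.

Now let $(\EE \Lambda_N)$ be bounded. Passing to a subsequence, we may assume that
$\omega_N = (X, \Lambda_N(X))$ converges in distribution to a random element $\omega$ of $\Omega$. By
\eqref{eq:AN}, for each $T$ the difference $A(X;p,q) - \calA(\omega_N;p,q)$ tends to zero uniformly on
$\{|\Lambda_N| \leq T\}$. The same is true for $h_k(X) - h_k(\omega_N)$ and, when $p \in X$ and
$q \notin X$, for $h_k(X') - h_k(\omega_N')$.

Let $Y$ be any of the variables $|A(X;p,q)|$, $h_k(X)$, $|A(X;p,q)| h_k(X')$. Where it is non-zero, $Y$
equals $\psi(\sigma X)/\psi(X)$ for an injective map $\sigma$ which changes $X$ only on a fixed finite
set. Such a map changes $\Lambda_N$ by at most a constant $C$. By \eqref{eq:L2},
\[
    \EE \big[ Y^2 ; |\Lambda_N| > T \big] \leq \PP( |\Lambda_N| > T - C ),
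\]
while on $\{|\Lambda_N| \leq T\}$ the variable $Y$ is bounded uniformly in $N$. Hence the squares $Y^2$
are uniformly integrable, and we can pass to the limit in Lemma~\ref{lem:exact}. We obtain
\begin{equation} \label{eq:limid}
    \Pi(p,q) = \EE \calA(\omega;p,q), \qquad
    (\Pi T_k - T_k \Pi)(p,q) = \EE \big[ \calA(\omega;p,q) \big( h_k(\omega') - h_k(\omega) \big) \big],
\end{equation}
together with $\EE \calA(\omega;p,q)^2 \leq 1$ and $\EE h_k(\omega)^2 \leq 1$. By these two bounds and
the first claim of Lemma~\ref{lem:path}, for large $|k|$ the last integrand in \eqref{eq:limid} has
$L^1$ norm $O(k^{-2})$. So we may sum over $k$ under the expectation, and \eqref{eq:path} gives
\begin{equation} \label{eq:sum}
    (\Pi \Delta - \Delta \Pi)(p,q) = (q-p)\, \EE \big[ \beta(\omega) \calA(\omega;p,q) \big].
\end{equation}

It remains to show that $\beta(\omega)$ is almost surely constant. For fixed $y > 0$ the variables
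\[
    c_N + \sum_{j \in X} \log \bigg| \frac{iy + 1 - t_j}{iy - t_j} \bigg|
    = \Lambda_N + \sum_{j \in X} \bigg( u_j^N + \log \bigg| \frac{iy + 1 - t_j}{iy - t_j} \bigg| \bigg)
\]
converge in distribution to $\log |G_\omega(iy)|$, again by \ref{F1} and \ref{F2}. Let $\tilde{\omega}$
be an independent copy of $\omega$. By Lemma~\ref{lem:var} and Fatou's lemma,
\[
    \EE \big( \log |G_\omega(iy)| - \log |G_{\tilde{\omega}}(iy)| \big)^2 \leq \frac{2}{y^2} .
\]
Thus $|G_\omega(iy)| / |G_{\tilde{\omega}}(iy)| \to 1$ in probability as $y \to \infty$, and so
$\beta_\pm(\omega) = \beta_\pm(\tilde{\omega})$ almost surely. Hence $\beta(\omega)$ equals a constant
$\beta$. The right-hand side of \eqref{eq:sum} is then $\beta (q-p) \Pi(p,q)$, which proves
\eqref{eq:comm} off the diagonal. On the diagonal it holds because $\Pi$ is symmetric.
\end{proof}

\subsection{Solving the difference equation} \label{sec:proof}

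\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:comm} we may assume \eqref{eq:comm}. The reflection $k \mapsto -k$ preserves
$\frakK$ and the properties in Lemma~\ref{lem:basic}, and it changes the sign of $\beta$. So we may
assume that $\beta \geq 0$. We shall use that an antisymmetric matrix $M$ of rank at most $2$ satisfies
\begin{equation} \label{eq:Pf}
    M_{12} M_{34} - M_{13} M_{24} + M_{14} M_{23} = 0
\end{equation}
for any four indices, here labelled $1,2,3,4$.

\emph{The case $\beta = 0$.} By \eqref{eq:comm}, the difference $\Pi(p+1,q+1) - \Pi(p,q)$ depends only
on $p+q$. By Lemma~\ref{lem:basic}(iii) it must vanish. Hence $\Pi(p,q) = f(p-q)$ for an even sequence
$f \in \ell^2(\ZZ)$. The operator $\Pi - \Pi^2$ is non-negative and has a constant diagonal, so by
Lemma~\ref{lem:basic}(iv) it is zero. Thus the Fourier symbol of $\Pi$ takes only the values $0$ and $1$.

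Let $c(k) = k f(k)$. Applying \eqref{eq:Pf} to the matrix $(c(p-q))$ with the indices $(k+1,k,1,0)$
and $(k+1,2,1,0)$, we get
\[
    c(k)^2 = c(1)^2 + c(k+1) c(k-1), \qquad c(1) \big( c(k+1) + c(k-1) \big) = c(2) c(k).
\]
If $c(1) = 0$, the first equation gives $c \equiv 0$, and $\Pi$ is $\sfS_0$ or $\sfS_1$. Otherwise
$c(1) > 0$, by Lemma~\ref{lem:basic}(i). The second equation is then a recurrence with constant
coefficients. Since $c(0) = 0$ and $c(k) = o(k)$, it gives $c(k) = C \sin \pi \rho k$ with $C > 0$ and
$0 < \rho < 1$. Hence $\Pi - \pi C\, \sfS_\rho$ is a multiple of the identity. Comparing the symbols we
conclude that $\Pi = \sfS_\rho$.

\emph{The case $\beta > 0$.} Let $\theta = 1/\beta$ and $\varphi_l(k) = \rmJ_{k-l}(2\theta)$. The Fourier
series of $\varphi_0$ is $e^{2 i \theta \sin s}$, so $(\varphi_l : l \in \ZZ)$ is an orthonormal basis of
$\ell^2(\ZZ)$. These vectors decay faster than exponentially and satisfy
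\[
    (\Delta - \beta \sfx) \varphi_l = -\beta l \varphi_l, \qquad
    \Delta \varphi_l = \varphi_{l-1} + \varphi_{l+1}.
\]
Hence, by \eqref{eq:comm}, $\Pi = \sum_l \kappa_l \varphi_l \varphi_l^T$ for some $\kappa_l \in [0,1]$, and
\begin{equation} \label{eq:xPi}
    \beta (\sfx \Pi - \Pi \sfx) = \Delta \Pi - \Pi \Delta
    = \sum_{l \in \ZZ} (\kappa_{l+1} - \kappa_l)
    \big( \varphi_l \varphi_{l+1}^T - \varphi_{l+1} \varphi_l^T \big).
\end{equation}
This operator has rank at most $2$. Writing \eqref{eq:Pf} in the basis $(\varphi_l)$ for the indices
$(l,l+1,l',l'+1)$, we get $(\kappa_{l+1} - \kappa_l)(\kappa_{l'+1} - \kappa_{l'}) = 0$ whenever
$l' \geq l+2$. So there is $l_0$ such that $\kappa_l$ has a constant value $\kappa_-$ for $l < l_0$ and a
constant value $\kappa_+$ for $l > l_0$. By Lemma~\ref{lem:basic}(iv), $\kappa_\pm \in \{0,1\}$.

Now sum the entries $(k,k+1)$ of \eqref{eq:xPi}. Since $\varphi_l(k+1) = \varphi_{l-1}(k)$,
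orthonormality gives
\[
    \beta \sum_{k \in \ZZ} \Pi(k,k+1) = \kappa_- - \kappa_+ .
\]
By Lemma~\ref{lem:basic}(i), $\kappa_- \geq \kappa_+$. If $\kappa_- = 1$ and $\kappa_+ = 0$, then
$\Pi = \sfB_{\theta,\tau}$ with $\tau = l_0 + \kappa_{l_0}$. If $\kappa_- = \kappa_+$, then for all $k$
\[
    0 = \Pi(k,k+1) = (\kappa_{l_0} - \kappa_+)\, \varphi_{l_0}(k) \varphi_{l_0}(k+1).
\]
As $\rmJ_k(2\theta) > 0$ for large $k$, we get $\kappa_{l_0} = \kappa_+$, and $\Pi$ is $\sfS_0$ or $\sfS_1$.
\end{proof}

\begin{remark} \label{rem:bulk}
The diagonal of a Bessel kernel tends to $1$ at one end of $\ZZ$ and to $0$ at the other. So if a limit
point satisfies $\inf_k \Pi(k,k) > 0$ or $\sup_k \Pi(k,k) < 1$, then it is a sine kernel.
\end{remark}

\subsection{Jacobi matrices with compact inverses}

We return to the operator $J$ of Section~\ref{sec:1}. Put
\[
    d_j = \zeta_{j+1} - \zeta_j, \qquad s_j = \frac{\log m_{j+1} - \log m_j}{d_j}.
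\]

\begin{theorem} \label{thm:J}
Suppose that $J$ is positive, $J^{-1}$ is compact and, as $j \to \infty$,
\begin{equation} \label{eq:hypJ}
    \frac{d_{j+1}}{d_j} \to 1, \qquad
    \sum_{k \neq j} \frac{d_j^2}{(\zeta_k - \zeta_j)^2} \to \frac{\pi^2}{3}, \qquad
    d_j (s_{j+1} - s_j) \to 0 .
\end{equation}
Then for every $M \geq 0$,
\[
    \lim_{j \to \infty}\ \sup_{n \geq 1}\ \inf_{\mathsf{K} \in \frakK}\ \max_{|p|,|q| \leq M}
    \big| \Pi_n(j+p,j+q) - \mathsf{K}(p,q) \big| = 0 .
\]
\end{theorem}
\begin{proof}
Take any sequences $j = j_N \to \infty$ and $n = n_N$, and let $t_k = (\zeta_{j+k} - \zeta_j)/d_j$ and
$w_k = m_{j+k}$. The first condition in \eqref{eq:hypJ} gives \ref{F1}. Since
$\sum_{k \neq 0} k^{-2} = \pi^2/3$, the second one then gives \ref{F2}. Finally, $2 v_k = d_j s_{j+k}$, so
the third one gives \ref{F3}. The claim follows from Theorem~\ref{thm:main} by compactness.
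\end{proof}

\begin{remark}
Suppose that $d_{j+1}/d_j \to 1$ and that $d_j$ is comparable to $j^{\alpha-1}$ for some $\alpha > 1/2$.
Then $|\zeta_k - \zeta_j|$ is comparable to $|k^\alpha - j^\alpha|$, so the terms with $|k-j| > L$
contribute $O(1/L + 1/j)$ to the sum in \eqref{eq:hypJ}, and the second condition holds. These are
exactly the powers for which $J^{-1}$ is Hilbert--Schmidt. If the eigenvalues are equidistant, or if
$\log(m_{j+1}/m_j)$ is bounded, the third condition says that $m_{j+1} m_{j-1}/m_j^2 \to 1$.
\end{remark}

A sine limit also determines the local shape of the polynomials on the spectrum.

\begin{corollary}
Assume \ref{F1}, and let $\Pi_N \to \sfS_\rho$ with $0 < \rho < 1$. Let $P_n$ be the $n$th orthonormal
polynomial of the $N$th ensemble. Then there are $C_N > 0$ and $\phi_N \in \RR$ such that for every $k$,
\[
    \sqrt{w_k}\, P_n(t_k) = C_N \big( \sin(\pi \rho k + \phi_N) + o(1) \big).
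\]
\end{corollary}
\begin{proof}
Let $f_k = \sqrt{w_k} P_n(t_k)$ and $M(p,q) = (t_p - t_q) \Pi_N(p,q)$. The Christoffel--Darboux formula
has the form $M(p,q) = f_p g_q - g_p f_q$ for some sequence $(g_k)$, and therefore
\[
    f_{k-1} M(k,k+1) + f_k M(k+1,k-1) + f_{k+1} M(k-1,k) = 0 .
\]
Since $\pi M(p,q) \to \sin \pi \rho (p-q)$, the pair $(f_0,f_1)$ is non-zero for large $N$. If we
normalize it, the sequence $(f_k)$ is asymptotic to a solution of
$f_{k-1} + f_{k+1} = 2 \cos(\pi \rho) f_k$.
\end{proof}

\subsection{Necessity of the condition on the masses} \label{sec:nec}

The proof of the next result uses Corollary~\ref{cor:geom} below, which does not depend on it.

\begin{proposition} \label{prop:nec}
Assume \ref{F1} and \ref{F2}. If $\Pi_N \to \sfS_\rho$ with $0 < \rho < 1$, then \ref{F3} holds.
\end{proposition}
\begin{proof}
In Section~\ref{sec:eq} choose $c_N$ so that $\EE \Lambda_N = 0$. Pass to any subsequence along which
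$\omega_N$ converges in distribution and all the limits
$\gamma_k = \lim (v_k - c_N) \in [-\infty, \infty]$ exist. It is enough to show that the $\gamma_k$ are
finite and equal. The limit of $X$ is the determinantal process with kernel $\sfS_\rho$. It gives positive
probability to every pattern on a finite set, because the finite sections of $\sfS_\rho$ have their
eigenvalues in $(0,1)$.

For $(p,q) = (k,k+1)$ the first factor in \eqref{eq:AN} is $\exp((t_{k+1} - t_k)(v_k - c_N))$, and for
$(p,q) = (k+1,k)$ it is the reciprocal of this. Since $\EE h_k(X)^2 \leq 1$, it follows that $\gamma_k$
is finite.

Let $l \geq k+2$, and let $\calE$ be the event that $k, l+1 \in X$ and $k+1, l \notin X$. Let $\sigma$
move $k$ to $k+1$ and $l+1$ to $l$. Apply \eqref{eq:AN} to both moves. The displacements add up to zero,
so $\Lambda$ drops out in the limit, and $\psi(\sigma X)/\psi(X)$ is asymptotic to
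$e^{\gamma_k - \gamma_l}\, \Xi(X)$. Here $\Xi$ is a positive continuous function on $\calE$ which does not
depend on the ensembles. Uniform integrability holds as in the proof of Proposition~\ref{prop:comm}. So
\eqref{eq:L2} gives, for the sine process,
\[
    \PP(\sigma \calE) = e^{2(\gamma_k - \gamma_l)}\, \EE \big[ \Xi(X)^2 ; \calE \big].
\]
Thus $\gamma_k - \gamma_l$ is determined by $\rho$, $k$ and $l$. By Corollary~\ref{cor:geom}, $\sfS_\rho$
is also a limit of ensembles with integer nodes and exactly geometric weights, and for those
$\gamma_k - \gamma_l = 0$. Hence $\gamma_k = \gamma_l$ whenever $|k-l| \geq 2$, and so for all $k$ and $l$.
\end{proof}

\section{The density of the limit for measures on the integers} \label{sec:4}

\subsection{The loop equation}

In this section the nodes are integers. We label them by their positions, and we put $w_k = 0$ if $k$ is
not a node. Thus $v_k = \frac{1}{2} \log (w_{k+1}/w_k)$ when both weights are positive. For $c \in \RR$ let
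\[
    G(z) = e^c \prod_{j \in X} \frac{z+1-j}{z-j}, \qquad
    R(z) = \EE \bigg[ G(z) + \frac{1}{G(z)} \bigg].
\]
The residues of $G$ are non-negative and add up to $n e^c$, and those of $1/G$ are non-positive and add up
to $-n e^{-c}$. Hence
\begin{equation} \label{eq:loop}
    R(z) = 2 \cosh c + \sum_{k \in \ZZ} \frac{r_k}{z-k}, \qquad
    \sum_{k} r_k = 2n \sinh c, \quad \sum_{k} |r_k| \leq 2n \cosh c .
\end{equation}
If $w_k, w_{k+1} > 0$, then the residues of $G$ and $1/G$ at $k$ are $e^{c - v_k} A(X;k,k+1)$ and
$-e^{v_k - c} A(X;k+1,k)$, respectively. So, by \eqref{eq:one},
\begin{equation} \label{eq:rk}
    r_k = 2 \sinh(c - v_k)\, \Pi(k,k+1).
\end{equation}
These formulas are a form of the discrete loop equation of \cite{BGG}.

Let $\Theta(w) = \frac{1}{\pi} \Re \arccos(w/2)$. This is a continuous function from $\CC$ to $[0,1]$, and
$\Theta(g + 1/g) = |\arg g|/\pi$ for $g \neq 0$ and $|\arg g| \leq \pi$. For $y > 0$ we put
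\begin{align*}
    g(y) &= \exp \EE \log G(iy) = \exp \bigg( c + \sum_k \Pi(k,k) \int_{k-1}^k \frac{\ud s}{iy - s} \bigg), \\
    \varrho(y) &= \frac{1}{\pi} \sum_k \Pi(k,k) \int_{k-1}^k \frac{y \ud s}{s^2 + y^2} .
\end{align*}
Then $\arg g(y) = -\pi \varrho(y)$, and so $\Theta(g(y) + 1/g(y)) = \varrho(y)$.

\begin{lemma} \label{lem:Rg}
There is an absolute constant $C$ such that for $y \geq 1$,
\[
    \bigg| R(iy) - g(y) - \frac{1}{g(y)} \bigg| \leq \frac{C}{y} \bigg( |g(y)| + \frac{1}{|g(y)|} \bigg).
\]
\end{lemma}
\begin{proof}
Let $Z = \log G(iy) - \EE \log G(iy)$. By Lemma~\ref{lem:var}, $\EE |Z|^2 \leq y^{-2}$. Let
$f(k) = |(iy+1-k)/(iy-k)|^{\pm 2}$. Then $f(k) - 1 \leq \log f(k) + C/(k^2 + y^2)$. A positive definite
matrix $B$ satisfies $\det B \leq \exp \Tr (B - I)$. So \eqref{eq:prod} gives
\[
    \EE \prod_{j \in X} f(j) \leq \exp \sum_k \Pi(k,k) (f(k) - 1)
    \leq \exp \bigg( \EE \sum_{j \in X} \log f(j) + \frac{C}{y} \bigg),
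\]
that is $\EE e^{\pm 2 \Re Z} \leq C$. Since $|e^{\pm Z} - 1| \leq |Z| (1 + e^{\pm \Re Z})$, the
Cauchy--Schwarz inequality gives $|\EE e^{\pm Z} - 1| \leq C/y$. It remains to note that
$R(iy) = g(y) \EE e^Z + g(y)^{-1} \EE e^{-Z}$.
\end{proof}

\begin{lemma} \label{lem:sine}
Consider a sequence of ensembles on the integers and numbers $c = c_N$ such that $v_k - c_N \to 0$ for
every $k$. Suppose that $\Pi_N \to \Pi$, and that $\limsup_N |R_N(iy)| \leq C_0$ for all $y \geq 1$. Then
$\Pi = \sfS_\rho$ for some $\rho$, and
\[
    \lim_{y \to \infty} \limsup_{N \to \infty} \big| \Theta(R_N(iy)) - \rho \big| = 0 .
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:main}, $\Pi \in \frakK$. By Lemma~\ref{lem:Rg} there are $y_0$ and $C_1$ such that
$\limsup_N |\log |g_N(y)|| \leq C_1$ for all $y \geq y_0$. By dominated convergence,
\[
    \lim_{N \to \infty} \log \frac{|g_N(y)|}{|g_N(y_0)|}
    = \sum_{k \in \ZZ} \Pi(k,k)
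    \bigg( \log \bigg| \frac{iy+1-k}{iy-k} \bigg| - \log \bigg| \frac{iy_0+1-k}{iy_0-k} \bigg| \bigg).
\]
If $\Pi$ were a Bessel kernel or its reflection, its diagonal would differ by a summable sequence from
the indicator of a half-line. The series would then telescope to $\pm \log y + O(1)$ as $y \to \infty$,
which is impossible. So $\Pi = \sfS_\rho$, and $\varrho_N(y) \to \rho$ for each $y$. The last claim
follows from Lemma~\ref{lem:Rg}, because $\Theta$ is uniformly continuous on bounded sets.
\end{proof}

\subsection{From weak convergence to local convergence}

\begin{theorem} \label{thm:Dini}
Consider a sequence of ensembles on the integers with $n \leq CN$. Let $U \subset \RR$ be an open interval.
Suppose that for $k/N, l/N \in U$ the numbers $v_k, v_l$ are defined and
\[
    |v_k| \leq C, \qquad |v_k - v_l| \leq \varpi \bigg( \frac{|k-l|}{N} \bigg),
\]
where $\varpi$ is bounded and non-decreasing, and $\int_0^1 \varpi(s) s^{-1} \ud s < \infty$. Suppose
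also that the measures
\[
    \eta_N = \frac{1}{N} \sum_k \Pi_N(k,k)\, \delta_{k/N}
\]
converge vaguely on $U$ to a measure $\eta$. Then $\eta$ has a continuous density $\rho : U \to [0,1]$,
and for all $p,q \in \ZZ$,
\[
    \lim_{N \to \infty} \big| \Pi_N(k+p,k+q) - \sfS_{\rho(k/N)}(p,q) \big| = 0
\]
uniformly for $k/N$ in compact subsets of $U$.
\end{theorem}
\begin{proof}
Let $U_0 \subset U$ be a compact interval whose $2D$-neighbourhood lies in $U$. The constants below depend
only on $U_0$, $D$ and the data in the hypotheses. Take integers $k_N$ with $k_N/N \to x \in U_0$.
Translate $k_N$ to the origin, put $c = v_0$, and pass to a subsequence along which $\Pi_N \to \Pi$.

By \eqref{eq:rk} we have $r_0 = 0$ and $|r_k| \leq C \varpi(|k|/N)$ for $|k| \leq DN$. By \eqref{eq:loop},
$\sum_k |r_k| \leq CN$. For $1 \leq y \leq \varepsilon N$ and $k \neq 0$,
\[
    \bigg| \frac{1}{iy - k} - \frac{1}{i \varepsilon N - k} \bigg|
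    \leq \min \bigg\{ \frac{1}{|k|}, \frac{\varepsilon N}{k^2} \bigg\}.
\]
Consequently, for such $y$,
\begin{equation} \label{eq:flat}
    |R_N(iy) - R_N(i \varepsilon N)|
    \leq C \int_0^{2D} \varpi(s) \min \bigg\{ \frac{1}{s}, \frac{\varepsilon}{s^2} \bigg\} \ud s
    + \frac{C \varepsilon}{D^2},
\end{equation}
and the right-hand side tends to zero with $\varepsilon$.

Next, $|\log |g_N(\varepsilon N)|| \leq |c| + n/(\varepsilon N) \leq C + C/\varepsilon$. By
Lemma~\ref{lem:Rg}, for fixed $\varepsilon$ the numbers $R_N(i \varepsilon N)$ are bounded, and
$\Theta(R_N(i \varepsilon N)) - \varrho_N(\varepsilon N) \to 0$. Using \eqref{eq:flat} with
$\varepsilon = 1$ we see that all the values $R_N(iy)$, $1 \leq y \leq N$, lie in a fixed bounded set.
Hence Lemma~\ref{lem:sine} applies and gives $\Pi = \sfS_{\rho_*}$ for some $\rho_*$. Together with
\eqref{eq:flat} it also gives
\[
    \limsup_{N \to \infty} |\varrho_N(\varepsilon N) - \rho_*| \leq \delta(\varepsilon),
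\]
where $\delta(\varepsilon) \to 0$ as $\varepsilon \to 0$, and $\delta$ depends neither on $x$ nor on the
subsequence.

Since $\Pi_N(k,k) \leq 1$, the measure $\eta$ is dominated by the Lebesgue measure. The terms with
$|k| > DN$ contribute $O(\varepsilon)$ to $\varrho_N(\varepsilon N)$, and the sum of the remaining ones
tends to
\[
    \rho_\varepsilon(x) = \frac{1}{\pi} \int_{|s-x| \leq D} \frac{\varepsilon \ud \eta(s)}{(s-x)^2 + \varepsilon^2} .
\]
Thus $|\rho_\varepsilon(x) - \rho_*| \leq \delta(\varepsilon) + C \varepsilon$. As $x \in U_0$ is
arbitrary, the continuous functions $\rho_\varepsilon$ converge uniformly on $U_0$. Their limit $\rho$ is
the density of $\eta$, and $\rho_* = \rho(x)$. Since the sequence $(k_N)$ and the subsequence were
arbitrary, the convergence of the kernels is uniform.
\end{proof}

\begin{remark}
Let $w_k = e^{-N V(k/N)}$ for $0 \leq k \leq N$, where $V$ is continuous on $[0,1]$, and let $n/N$ tend to
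a number in $(0,1)$. It is known that $(\eta_N)$ then converges to the constrained equilibrium measure, see
\cite{DS, Johansson2000}. Theorem~\ref{thm:Dini} applies on every open interval $U$ such that $V'$ is Dini
continuous on a neighbourhood of its closure. This extends the sine kernel limit of \cite{BKMM}, for
equidistant nodes, from analytic potentials to potentials of class $\mathcal{C}^{1}$ with a Dini modulus.
The set of bands may be arbitrary, and the convergence is uniform across their endpoints.
\end{remark}

\section{Two classes of examples} \label{sec:5}

In this section $\zeta_j = j$ and the masses decay at least exponentially. Hence the moment problem is
determinate, and $J^{-1}$ is a Hilbert--Schmidt operator.

\subsection{Asymptotically geometric masses}

The Meixner polynomials, which correspond to birth--death processes with linear rates, have masses with
$m_{j+1}/m_j = \gamma + O(1/j)$. Their local behaviour is shared by a much larger class.

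\begin{corollary} \label{cor:geom}
Let $0 < \gamma < 1$ and $m_{j+1}/m_j = \gamma + o(1/\log j)$. If $n \to \infty$ and
$j/n \to x \in (0,\infty)$, then
\[
    \Pi_n(j+p,j+q) \to \sfS_{\rho(x)}(p,q), \qquad
    \rho(x) = \Theta \bigg( \frac{(1+\gamma) x - (1-\gamma)}{\sqrt{\gamma}\, x} \bigg).
\]
The function $\rho$ is continuous. It equals $1$ for $x \leq (1 - \sqrt{\gamma})/(1 + \sqrt{\gamma})$ and
$0$ for $x \geq (1 + \sqrt{\gamma})/(1 - \sqrt{\gamma})$.
\end{corollary}
\begin{proof}
Take $c = \frac{1}{2} \log \gamma$, so that $v_k - c = o(1/\log k)$. In \eqref{eq:loop} only the terms
with $k \geq 0$ occur. For $k \geq 1$, by \eqref{eq:rk},
\[
    |r_k| \leq C |v_k - c| \big( \Pi_n(k,k) + \Pi_n(k+1,k+1) \big).
\]
The diagonal entries of $\Pi_n$ are at most $1$ and add up to $n$. Hence $\sum_{k \geq 1} |r_k| = o(n)$,
and so $r_0 = 2n \sinh c + o(n)$. Let $z = j + iy$ with fixed $y \geq 1$. The terms of \eqref{eq:loop}
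with $k \geq 1$ and $|k-j| \geq j/2$ add up to $o(n)/j = o(1)$. Those with $|k-j| < j/2$ add up to
$o(1/\log j) \cdot O(\log j) = o(1)$. Therefore
\[
    R(j + iy) \to 2 \cosh c + \frac{2 \sinh c}{x} = \frac{(1+\gamma) x - (1-\gamma)}{\sqrt{\gamma}\, x}.
\]
It remains to translate $j$ to the origin and to apply Lemma~\ref{lem:sine} to each convergent subsequence.
\end{proof}

\subsection{Masses of factorial decay}

The Bessel kernels cannot be omitted from Theorem~\ref{thm:J}.

\begin{example}
Let $\theta > 0$ and $m_{k+1} = C \theta^{2k}/(k!)^2$ for $k \geq 0$. Then \eqref{eq:hypJ} holds. Write the
points of $X$ as $\lambda_r + n + 1 - r$, $1 \leq r \leq n$, where $\lambda$ is a partition with at most
$n$ parts. By the Frobenius formula, $\PP(X)$ is proportional to
$\theta^{2|\lambda|} (\dim \lambda / |\lambda|!)^2$. So, as $n \to \infty$, the law of $\lambda$ tends to
the Poissonized Plancherel measure. Under this measure the set $\{\lambda_r - r : r \geq 1\}$ is
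determinantal with the kernel $\sfB_{\theta,0}$, see \cite{BOO, Johansson2001}. In particular,
\[
    \lim_{n \to \infty} \Pi_n(n+1+p, n+1+p) = \sfB_{\theta,0}(p,p).
\]
The right-hand side is not constant in $p$, so no limit point is a sine kernel. Here the whole passage from
$1$ to $0$ takes place within a bounded number of eigenvalues, whereas in Corollary~\ref{cor:geom} it
involves a number of eigenvalues proportional to $n$.
\end{example}

\end{document}
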